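# Twenty-four fermions suffice for the pure spinor superstring on AdS₄ × CP³

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pure spinor superstring on the supercoset OSp(6|4)/SO(1,3)×U(3), which has 24 fermions, has the same massless BRST cohomology as on the complete type IIA superspace, which has 32. The result is exact in the curvature and includes the states without momentum on CP³, for which the Green–Schwarz coset fails. Once the ghost constraints are resolved, the two classical worldsheet BRST charges differ by a canonical transformation and a decoupled quartet.

## 1 Introduction

The string dual of $\mathcal N=6$ Chern–Simons matter theory [2] is usually described on the supercoset
$$M_0=\mathrm{OSp}(6|4)/\mathrm{SO}(1,3)\times \mathrm U(3),$$
which has eight fewer fermionic coordinates than type IIA superspace [3]. For the Green–Schwarz string this difference is physical. The eight missing fermions $\upsilon$ can be gauged away only if the string moves in CP³. Gomis, Sorokin and Wulff [4] constructed the complete superspace $M$ that is needed otherwise.

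The pure spinor model on $M_0$ was formulated in [5], studied in [6], and derived from supergravity by D'Auria, Fré, Grassi and Trigiante [1]. It has 14 ghost components instead of 22, which is the number required to cancel the central charge. Its one-loop consistency was examined in [7].

The authors of [1] asked whether vertex operators on $M_0$ describe all supergravity fluctuations, and expected that they do. The Green–Schwarz case suggests instead that states without CP³ momentum could be lost. We know of no comparison between the pure spinor models on $M_0$ and on $M$. Here we prove three results.

1. The eight ghost components $\lambda'$ absent from the coset model, together with all their worldsheet derivatives, form a regular sequence modulo the pure spinor constraints.
2. Setting $\upsilon=\lambda'=0$ is an OSp(6|4)-equivariant isomorphism on the BRST cohomology of vertex operators, at every ghost number. We construct its inverse. This answers the question of [1].
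3. With resolved ghost constraints, the complete classical BRST charge is canonically equivalent to the coset charge plus a free quartet.

The mechanism is the transformation $Q\upsilon=\lambda'+\dots$, which involves no momentum. It does not by itself remove $\upsilon$, because $\lambda'$ is constrained. Nor can one solve the constraints in a patch, since the cohomology is trivial wherever a ghost component is invertible. The first result replaces these arguments.

There is a flat-space precedent: the $\mathcal N=3$ Yang–Mills constraints in four dimensions describe the $\mathcal N=4$ theory [10]. Koszul homology and quasi-isomorphisms of pure spinor algebras are used in [11]. We also use Movshev's theorem on polynomial pure spinors [9], towers of ghosts [12], homological perturbation theory [13] and the removal of trivial pairs [14].

Section 2 collects the supergravity data. Sections 3, 4 and 5 prove the three results in turn. The appendices contain two standard homological arguments in the form we need.

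## 2 Summary of the type IIA pure spinor model

### 2.1 The BRST operator

Let $Z^M$ be coordinates on a type IIA superspace with vielbein $(V^a,\psi_L,\psi_R)$. In the string frame,
$$
\begin{aligned}
dV^a&=\tfrac i2(\bar\psi_L\Gamma^a\psi_L+\bar\psi_R\Gamma^a\psi_R)+O(V),\\
H=dB&=-i(\bar\psi_L\Gamma_a\psi_L-\bar\psi_R\Gamma_a\psi_R)V^a+O(V^2).
\end{aligned}\tag{2.1}
$$
The ghosts obey
$$\bar\lambda_L\Gamma^a\lambda_L=\bar\lambda_R\Gamma^a\lambda_R=0.\tag{2.2}$$
The counting in [1] uses a variant of (2.2) involving the pulled-back vielbein. We use the standard constraints, as in the coset model of [6], with which [1] identifies its action.

The BRST transformation $Q$ of $(Z,\lambda)$ is obtained from the exterior derivative by substituting $V\to0$ and $\psi\to\lambda$. It preserves (2.2) and is nilpotent [8]. With $\partial=\partial_\sigma$, the Berkovits–Howe charge in canonical variables is
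$$\oint\big(QZ^M\,P_M+Q\lambda^\alpha\,w_\alpha+\vartheta\big),\tag{2.3}$$
where $\vartheta$ is the pull-back of $i_QB$ to the string. Equations (2.1) and (2.2) give $i_Qi_QH=0$. The descent equations for $H=dB$ therefore read
$$Q\vartheta=\partial f,\qquad Qf=0,\qquad f\propto i_Qi_QB.\tag{2.4}$$

Let $\mathcal B(M)$ be the algebra of complex local functions of $Z$ and $\lambda$, modulo (2.2) and its derivatives. These functions are smooth in the ten bosonic coordinates and polynomial in everything else. The *level* of a function is its number of $\sigma$-derivatives, and $Q$ preserves it. The supergravity vertex operators are the cohomology classes of level zero and ghost number two [15].

### 2.2 The complete superspace and the supercoset

We use the following facts from [4]. The space $M$ satisfies (2.1). It is a homogeneous bundle over $M_0$, with coordinates $Y$ on $M_0$ and fibre coordinates $\upsilon$ on which the isotropy group acts linearly.

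Split $\psi=(\psi^\circ,\psi')$ into the 24 supersymmetric directions and the eight SU(3) singlets. These are the eigenspaces with eigenvalues $2$ and $-6$ of the operator $\mathcal P$ in [1]. Up to constant normalizations, eq. (2.4) of [4] gives
$$V=V_0+O(\upsilon),\qquad\psi^\circ=\psi_0^\circ+O(\upsilon),\qquad\psi'=d\upsilon+O(\upsilon),$$
where $V_0$ and $\psi_0^\circ$ are the Maurer–Cartan forms of $M_0$. Hence, with $\lambda=(\lambda^\circ,\lambda')$,
$$Q\upsilon=\lambda'+O(\upsilon).\tag{2.5}$$

Setting $\upsilon=\lambda'=0$ corresponds to pulling forms back to $M_0$. It therefore defines an equivariant algebra homomorphism
$$\rho:\mathcal B(M)\to\mathcal B(M_0),\qquad\rho\, Q=Q_0\,\rho .$$
Here $Q_0$ is the BRST operator of the coset model [1,5,6]. That model's charge is (2.3) built from $Q_0$ and $\rho\vartheta$.

## 3 Pure spinors for OSp(6|4)

In this section we show that the conditions $\lambda'=0$ are independent modulo (2.2), for every string mode.

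Under SO(1,3)×SO(6), a Weyl spinor has components $(a^{\alpha I},b^{\dot\alpha}_I)$ with $I=1,\dots,4$. With a suitable normalization, it is pure when
$$a^{\alpha I}b^{\dot\alpha}_I=0,\qquad a^{\alpha I}a_\alpha^{\,J}+\tfrac12\epsilon^{IJKL}b_{\dot\alpha K}b^{\dot\alpha}_L=0 .$$
The singlets are $\lambda'=(a^{\alpha4},b^{\dot\alpha}_4)$. When they vanish, $a$ and $b$ become $2\times3$ matrices obeying
$$\operatorname{rank}a\le1,\qquad\operatorname{rank}b\le1,\qquad ab^T=0.\tag{3.1}$$
These are the coset constraints of [6]. The opposite chirality is obtained by exchanging $\mathbf4$ and $\bar{\mathbf4}$.

Let $A_N$ be the ring generated by the coefficients of a Weyl spinor $\lambda(z)=\sum_{r=0}^N\lambda_rz^r$, subject to $\lambda(z)\gamma^a\lambda(z)=0$ identically in $z$. Movshev proved that $A_N$ is Cohen–Macaulay [9]. Its dimension is $8N+11$: degree $N$ maps to the spinor tenfold have $8N+10$ parameters, and the overall scale adds one.

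**Theorem 1.** *For every $N\ge0$, the $4(N+1)$ coefficients of $\lambda'(z)$ form a regular sequence in $A_N$. The quotient has dimension $4N+7$.*

*Proof.* In a graded Cohen–Macaulay ring, $m$ homogeneous elements of positive degree form a regular sequence exactly when they lower the dimension by $m$ [16]. They can never lower it by more. Since $8N+11-4(N+1)=4N+7$, it suffices to show that the polynomial solutions of (3.1) have dimension at most $4N+7$.

Regard the entries of $a(z)$ and $b(z)$ as sections of $\mathcal O(N)$ on $\mathbb P^1$. If $a\neq0$, it factorizes as $a=uv^T$. Here $v$ is a triple of sections of $\mathcal O(d)$ without common zeros, $0\le d\le N$, and $u$ is a pair of sections of $\mathcal O(N-d)$. The factorization is unique up to a constant rescaling.

If $b=0$, the number of parameters is
$$3(d+1)+2(N-d+1)-1\le3N+4 .$$
The same bound holds if $a=0$.

If neither vanishes, write also $b=\tilde u\tilde v^T$ with $\tilde v$ of degree $e$. The last condition in (3.1) becomes $v\cdot\tilde v=0$. Thus $([v],[\tilde v])$ is a map $g$ of bidegree $(d,e)$ from $\mathbb P^1$ to the flag threefold $F\subset\mathbb P^2\times\mathbb P^2$.

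The tangent bundle of $F$ is globally generated and has determinant $\mathcal O(2,2)$. Hence $H^1(g^*T_F)=0$, and Riemann–Roch gives
$$\dim H^0(g^*T_F)=3+2(d+e).$$
This is the tangent space to the space of maps, so it bounds the dimension of that space. Adding $u$ and $\tilde u$, we find at most
$$3+2(d+e)+2(N-d+1)+2(N-e+1)=4N+7$$
parameters. There are finitely many pairs $(d,e)$, so the bound follows. ∎

Let $\mathcal R$ be the ring generated by $\lambda_L,\lambda_R$ and all their derivatives, modulo (2.2) and its derivatives. Let $\mathcal R_0$ be its quotient by all $\partial^r\lambda'$.

**Corollary.** *On $\mathcal R\otimes\Lambda(\upsilon,\partial\upsilon,\dots)$, the differential*
$$\delta=\sum_{r\ge0}\partial^r\lambda'\,\frac{\partial}{\partial(\partial^r\upsilon)}\tag{3.2}$$
*has homology $\mathcal R_0$ in degree zero in $\upsilon$, and none in positive degree.*

*Proof.* Identify $\lambda_r=\partial^r\lambda/r!$. At levels up to $N$, this complex is the tensor product of the Koszul complexes of Theorem 1 for the two chiralities. The Koszul complex of a regular sequence is a resolution, and $N$ is arbitrary. ∎

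For $N=0$ we recover the known count $7+7=14$. Regularity also determines the number of ghost polynomials in every degree. Multiplying the usual pure spinor series [12] by $(1-t)^4$ gives, for each chirality,
$$\frac{1+5t+5t^2+t^3}{(1-t)^7}=1+12t+68t^2+260t^3+\dots$$

The coset cone is singular away from its tip. Near a point with $a\ne0$ and $b=0$, the condition $ab^T=0$ eliminates one column of $b$. The remaining $2\times2$ block must have zero determinant, which is a conifold. Thus $\lambda'$ is not everywhere part of a coordinate system on the pure spinor cone, and the corollary does not follow from the implicit function theorem.

## 4 Completion of the vertex operators

We now show that every coset vertex operator extends to the complete superspace, uniquely up to BRST-exact terms.

**Theorem 2.** *At every ghost number and level, $\rho$ induces an isomorphism*
$$H(\mathcal B(M),Q)\;\cong\;H(\mathcal B(M_0),Q_0)$$
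*compatible with products and with OSp(6|4). At level zero, its inverse is induced by an invariant differential operator of order at most eight.*

*Proof.* Work first in a coordinate patch. Grade $\mathcal B(M)$ by the number $p$ of factors $\partial^r\upsilon$. At fixed level, $p$ is bounded because $\upsilon$ is odd. Since $Q$ is a derivation commuting with $\partial$, eq. (2.5) gives
$$Q=\delta+Q_+,$$
where $\delta$ is (3.2) and $Q_+$ does not lower $p$. All curvature and flux dependence is in $Q_+$.

The operator $\delta$ does not act on $Y$ or its derivatives. By the corollary, its homology is $\mathcal B(M_0)$, concentrated at $p=0$. The lemma of Appendix A now shows that $\rho$ is an isomorphism on cohomology.

To make the argument global, replace $\partial$ by the covariant derivative for the SO(1,3)×U(3) connection of $M_0$. This changes $Q\partial^r\upsilon$ only by rewriting $\partial^r\lambda'$ covariantly and adding terms that contain $\upsilon$. At fixed ghost number and level, $\mathcal B(M)$ is then the space of sections of a finite-rank homogeneous bundle over $M_0$, and $\delta$ acts on its fibre.

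Choose, on that fibre, a linear section $\varsigma:\mathcal R_0\to\mathcal R$ and a homotopy $s$ with $\delta s+s\delta=1$ on $\ker\rho$. Both can be chosen equivariant, because the finite-dimensional representations of the isotropy group that occur are completely reducible. The lemma gives the inverse
$$\iota=\varsigma-s\sum_{j\ge0}(-Q_+s-sQ_+)^j\,(Q\varsigma-\varsigma Q_0).\tag{4.1}$$
It satisfies $Q\iota=\iota Q_0$ and $\rho\iota=1$, and every operator in it is invariant.

At level zero, $p\le8$. Each factor $Q_+s+sQ_+$ raises $p$, as does the leftmost $s$, so only $j\le7$ contributes. Each of those factors, and $Q\varsigma-\varsigma Q_0$, is of first order on $M_0$. Finally, $\rho$ is an algebra homomorphism, so the isomorphism preserves products. ∎

No differential operator is inverted in (4.1). The only inversion is the choice of $s$, which is finite-dimensional linear algebra with constant coefficients.

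The homotopies are invariant too, so the theorem holds separately in each OSp(6|4) representation. It also holds on the SO(6) singlets, which include the four-dimensional graviton. The coset model thus has exactly the massless vertex operators and gauge equivalences of the complete model.

The dimension count in Theorem 1 is essential. On AdS₃×S³×S³×S¹, the eight supersymmetric components of a chiral ghost obey $\{\lambda,\lambda\}=0$ in $\mathfrak d(2,1;\alpha)$. The solutions have dimension four, rather than $11-8=3$, and the analogue of Theorem 2 fails. Every function of the circle coordinate is closed on the supersymmetric subspace, whereas only constants are closed at ghost number and level zero on the full superspace.

## 5 The worldsheet BRST charge

In this section we include the momenta and compare the two charges (2.3). We work in a coordinate patch of spacetime, with no restriction on the values of the ghosts.

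### 5.1 Resolving the ghost constraints

The constraints (2.2) are infinitely reducible. We treat them by a Koszul–Tate resolution [12,13], adding fields $c^I$ together with all their derivatives.

Each $c^I$ has an antighost number $k\ge1$, a degree $n$ in $\lambda$, and a level. Its ghost number is $n-k$. There are finitely many fields for each set of these gradings. A differential $\delta_T$ commutes with $\partial$, lowers $k$ by one, and preserves $n$ and the level. Its homology is $\mathcal R$ at $k=0$ and vanishes for $k>0$.

Let $\mathcal A$ be the algebra of local functions of the unconstrained fields $\Phi^i=(Z,\lambda,c)$, with formal series in $k$ allowed. A *completion* of the model consists of the following data.

- A nilpotent derivation $D=\delta_T+D_0+D_1+\dots$ of ghost number one and level zero. It commutes with $\partial$, each $D_j$ raises $k$ by $j$, and $D_0$ induces $Q$.
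- Lifts $\tilde\vartheta,\tilde f$ of $\vartheta,f$ with $D\tilde\vartheta=\partial\tilde f$.

Completions exist by Appendix B. The associated charge is
$$\Omega=\oint\big(D\Phi^i\,\Pi_i+\tilde\vartheta\big),\qquad\{\Omega,\Omega\}=0,\tag{5.1}$$
where $\Pi_i$ is conjugate to $\Phi^i$. The same definitions apply to the coset model, with $\mathcal R_0$ in place of $\mathcal R$.

### 5.2 Decoupling of the eight fermions

**Theorem 3.** *For every completion of the model on $M$, there are a completion of the coset model, with charge $\Omega_0$, and a local canonical transformation after which*
$$\Omega=\Omega_0+\oint\eta^\mu\pi_\mu .\tag{5.2}$$
*Here $(\upsilon^\mu,\pi_\mu)$ and $(\eta^\mu,\zeta_\mu)$, $\mu=1,\dots,8$, are unconstrained canonical pairs that do not occur in $\Omega_0$.*

*Proof.* **Step 1: the doublets.** Put $\eta=D\upsilon$. By (2.5),
$$\eta=\lambda'+O(\upsilon)+O(k\ge1).$$
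The corrections raise $p+k$, so we may use $\eta$ in place of $\lambda'$ as a field. Call the remaining fields $y=(Y,\lambda^\circ,c)$. The closed ideal $\mathcal I$ generated by $\upsilon,\eta$ and their derivatives is stable under $D$.

**Step 2: the quotient is a completion of the coset model.** In $\mathcal A_0=\mathcal A/\mathcal I$ we have $\upsilon=0$ and $\lambda'=O(k\ge1)$. The part of the induced differential $\bar D$ that lowers $k$ is therefore $\delta_T|_{\lambda'=0}$.

The Koszul–Tate complex is a free resolution of $\mathcal R$ over $\mathbb C[\partial^r\lambda']$. Setting $\lambda'=0$ in it computes
$$\operatorname{Tor}^{\mathbb C[\partial^r\lambda']}(\mathcal R,\mathbb C).$$
This is also the homology of (3.2). By the corollary, $\delta_T|_{\lambda'=0}$ is a resolution of $\mathcal R_0$.

Modulo $k\ge1$ and the constraints, $\bar D$ acts on $(Y,\lambda^\circ)$ as $Q_0$. The images of $\tilde\vartheta,\tilde f$ lift $\rho\vartheta,\rho f$. We have thus obtained a completion of the coset model, and we call its charge $\Omega_0$.

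**Step 3: splitting $D$.** Let $\kappa$ be the odd derivation commuting with $\partial$ such that $\kappa\eta=\upsilon$ and $\kappa\upsilon=\kappa y=0$. Then $\mathcal N=D\kappa+\kappa D$ is a derivation commuting with $D$, $\kappa$ and $\partial$, and
$$\mathcal N\upsilon=\upsilon,\qquad\mathcal N\eta=\eta,\qquad\mathcal Ny\in\mathcal I .$$
It therefore acts on $\mathcal I^m/\mathcal I^{m+1}$ as multiplication by $m$.

At fixed ghost number, level and $k$, the degrees in $\upsilon$ and $\eta$ are bounded. Hence series in increasing powers of $\mathcal I$ are well defined in $\mathcal A$. Solving order by order shows that $\mathcal N$ is invertible on $\mathcal I$, so
$$\mathcal A=\ker\mathcal N\oplus\mathcal I .$$

The subalgebra $\ker\mathcal N$ is stable under $D$ and $\partial$, and projects isomorphically onto $\mathcal A_0$. It consists of the local functions of
$$\hat y=y-\mathcal N^{-1}(\mathcal Ny).$$
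Since $\hat y-y\in\mathcal I$, the fields $(\hat y,\upsilon,\eta)$ are again coordinates. In these coordinates,
$$D\hat y=(\bar Dy)(\hat y),\qquad D\upsilon=\eta,\qquad D\eta=0.\tag{5.3}$$
We extend this change of fields to the momenta as a canonical point transformation.

**Step 4: the Wess–Zumino term.** Write $\tilde\vartheta=\vartheta_0+\vartheta_1$ and $\tilde f=f_0+f_1$ according to $\ker\mathcal N\oplus\mathcal I$. Then $D\vartheta_1=\partial f_1$. With $\beta=\kappa\mathcal N^{-1}\vartheta_1$,
$$\vartheta_1=(D\kappa+\kappa D)\mathcal N^{-1}\vartheta_1=D\beta+\partial(\kappa\mathcal N^{-1}f_1).$$
The function $\beta$ has ghost number zero and contains no momenta. The canonical transformation generated by $\oint\beta$, with the appropriate sign, shifts the momenta and subtracts $\oint D\beta$ from (5.1). This removes $\vartheta_1$. Together with (5.3), it gives (5.2). ∎

In the form (5.2), the BRST differential pairs $\upsilon$ with $\eta$ and $\zeta$ with $\pi$. The derivation that reverses these two pairings commutes with $\partial$. With suitable signs, its anticommutator with the BRST differential counts the four quartet fields. Every closed term containing these fields is consequently exact.

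It follows that the two completed models have the same local BRST cohomology, including momenta and Poisson brackets. In particular, any BRST-invariant Hamiltonian on $M$ equals a coset Hamiltonian plus an exact term. The quartet kinetic term is the BRST variation of $\zeta\dot\upsilon$, up to sign. The corresponding first-order actions therefore differ by an exact term as well.

## 6 Conclusion

The count of 14 pure spinors in [1] is the lowest-order consequence of a stronger property: the eight ghosts that have been dropped form a regular sequence for all string modes. Because of this, they cancel the eight missing fermions in cohomology without any condition on the motion of the string. The massless spectrum on AdS₄×CP³ can be studied entirely on the supercoset, as on AdS₅×S⁵.

Theorem 2 is global and uses the constrained ghosts directly. Theorem 3 is classical, local in spacetime, and uses their Koszul–Tate resolution. We have not constructed the extension of the Berkovits–Howe Hamiltonian to that resolution, so the statement about actions applies to any invariant Hamiltonian once it is given. We make no claim about quantum conformal invariance or the quantum massive spectrum.

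## Appendix A. A contraction lemma

**Lemma.** *Let $\mathcal K=\prod_{p\ge0}\mathcal K_p$ have a differential $D=\delta+D_+$, where $\delta$ lowers $p$ by one and $D_+$ is a series of terms that do not lower $p$. Suppose $\delta$ has no homology for $p>0$. Then the projection $\rho:\mathcal K\to\mathcal K_0/\delta\mathcal K_1$ has an acyclic kernel and induces an isomorphism on cohomology.*

*Proof.* The degree-preserving part of $D_+$ anticommutes with $\delta$. Hence $D$ preserves $\ker\rho$ and induces a differential $\bar D$ on the quotient.

On $\ker\rho$, the operator $\delta$ is exact. Choose $s$ there, raising $p$ by one, with $\delta s+s\delta=1$. Then
$$Ds+sD=1+X,\qquad X=D_+s+sD_+ .$$
The operator $X$ raises $p$ and commutes with $D$. Thus $h=s\sum_j(-X)^j$ is well defined and satisfies $Dh+hD=1$ on $\ker\rho$.

For any linear section $\varsigma$ of $\rho$, the map $\epsilon=D\varsigma-\varsigma\bar D$ takes values in $\ker\rho$ and obeys $D\epsilon=-\epsilon\bar D$. Therefore $\iota=\varsigma-h\epsilon$ satisfies $D\iota=\iota\bar D$ and $\rho\iota=1$. ∎

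## Appendix B. Existence of completions

Construct $\delta_T$ by induction on $k$. For each homogeneous basis element of the homology to be removed, add one field together with all its derivatives.

Choose $D_0Z$ and $D_0\lambda$ to be polynomial lifts of $QZ$ and $Q\lambda$. The equation $D^2=0$ requires, for each field $\Phi$,
$$\delta_TD_j\Phi=-D_j\delta_T\Phi-\sum_{a+b=j-1}D_aD_b\Phi .$$
Solve these equations by induction on $j$ and then on the antighost number of $\Phi$. Extend each $D_j$ to derivatives by requiring it to commute with $\partial$.

By the preceding equations, the right-hand side is $\delta_T$-closed. If its antighost number is positive, it is exact. If that number is zero, it lies in the constraint ideal, because $Q$ preserves (2.2) and $Q^2=0$ modulo (2.2). It is again exact, so $D$ exists.

By Appendix A, the kernel of $\mathcal A\to\mathcal B(M)$ is acyclic. Choose arbitrary lifts of $f$ and $\vartheta$. By (2.4), $D\tilde f$ is a closed element of this kernel, so we can correct $\tilde f$ to make it vanish. Then $D\tilde\vartheta-\partial\tilde f$ is a closed element of the kernel, and a correction of $\tilde\vartheta$ removes it.
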